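\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ent}{{\sf Ent}}
\newcommand{\Var}{{\sf Var}}
\newcommand{\Trace}{{\sf Trace}}
\newcommand{\Id}{{\sf Id}}
\newcommand{\tmix}{t_{\sf mix}}
\newcommand{\Tri}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\C}{{\bf Cond}~}
\newcounter{cnd}
\newenvironment{cond}{\par\medskip\refstepcounter{cnd}\noindent\quad{\bf Cond \thecnd:}\ }{\par\medskip}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}

\begin{document}

\begin{center}
{\Large\bf Cutoff for probabilistic cellular automata with a Markov\\ or strongly mixing invariant distribution}
\end{center}
\begin{center}
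Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Consider a positive rate probabilistic cellular automaton on $\Z$ which leaves invariant the law of a Markov chain. We prove that its version on $\Z/n\Z$ exhibits cutoff in total variation, unless the automaton forgets its initial state exactly after finitely many steps. The window is $O(\log\log n)$, and the mixing time is $(1/\gamma+o(1))\log n$, where $\gamma\in(0,\infty]$ is a relaxation rate of the automaton on $\Z$. We assume neither reversibility, nor monotonicity, nor weak interaction.

The result extends to tori of any dimension when the invariant distribution satisfies a uniform tensorisation inequality for entropy. The bound on the window holds from every initial configuration, and gives cutoff on graphs of subexponential growth whenever the mixing time diverges.\\
{\sf Keywords:} Probabilistic cellular automata, cutoff, relative entropy, invariant distribution.\\
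{\sf AMS classification: Primary 60J10; 60K35, Secondary 37B15; 82C20.}
\end{abstract}

\section{Introduction}

{\bf Foreword.} {\sf Put $n$ cells on a circle and give each of them a colour. At every step all the cells draw a new colour, independently, from a law which depends on the colours nearby and charges every colour. This Markov chain, a probabilistic cellular automaton (PCA), converges to a unique equilibrium. One says that there is a {\bf cutoff} if, for large $n$, the distance to equilibrium falls from almost $1$ to almost $0$ in a time which is negligible compared with the time needed to start falling.

Cutoff is expected for local dynamics that mix fast. For spin systems the known proofs use an order preserved by the dynamics, or a coupling that contracts. A general PCA has neither. Think of Wolfram's rule 30, each output bit being flipped with probability $10^{-6}$. The uniform distribution on $\{0,1\}^\Z$ is invariant, but the rule is not monotone and it amplifies discrepancies.

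We show that a property of the invariant distribution alone is enough. On the line, we settle the question for every positive rate PCA with a Markov invariant distribution (Theorem~\ref{theo:line}). This comes from a criterion valid on any finite graph (Theorem~\ref{theo:window}), which on tori also locates the cutoff (Theorem~\ref{theo:torus}).}

\centerline{------------------------------}

\subsection{The automata}

Let $V$ be the vertex set of a finite graph, and $E$ a finite alphabet with at least two letters, one of which is called $0$. The configurations are the elements of $E^V$. We write $B(x,r)$ for the ball with centre $x$ and radius $r$, and
\[v(r):=\max_{x\in V}|B(x,r)|.\]

To cover systematic scans together with PCA, we allow a step to have several phases. An {\it automaton} is given by
\begin{itemize}\itemsep0em
\item a partition $V=V_1\cup\dots\cup V_m$ and an integer $r_0\geq1$;
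\item for each cell $x$, a law $T_x(\cdot\,|\,\sigma)$ on $E$ which depends on the configuration $\sigma$ only through $B(x,r_0)$, and which satisfies $T_x(a\,|\,\sigma)\geq\eps>0$ for all $a$ and $\sigma$.
\end{itemize}
In phase $i$, the cells $x\in V_i$ are redrawn simultaneously and independently according to $T_x(\cdot\,|\,\sigma)$, where $\sigma$ is the current configuration. A step consists of the phases $1,\dots,m$, and its transition matrix is denoted by $P$. A {\it positive rate PCA} is an automaton with $m=1$. We set
\[R:=mr_0,\qquad \Delta:=v(2R),\qquad \kappa:=\log(1/\eps).\]

Say that a law $\mu$ on $E^V$ is {\it $r$-local} if it is the law of a configuration $X$ in which each $X_x$ is a function of $(U_y,\,y\in B(x,r))$, for some independent random variables $(U_y,\,y\in V)$. Only two properties of automata are used in the general criterion.
\begin{enumerate}[(F1)]\itemsep0em
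\item $P(\sigma,\tau)=\prod_{x\in V}F_x(\sigma,\tau)$, where $F_x$ takes its values in $[\eps,1]$ and depends on $\sigma$ and $\tau$ only through $B(x,R)$.
\item For every $\sigma$ and $t\geq1$, the law $P^t(\sigma,\cdot)$ is $Rt$-local and has full support.
\end{enumerate}
For (F2), let $U_y$ collect the uniform random variables used for the successive draws at $y$.

\subsection{Mixing times and cutoff}

Since $P$ has positive entries, it has a unique invariant distribution $\pi$. With $\|\cdot\|$ the total variation distance, which takes its values in $[0,1]$, put
\[t_\sigma(\delta):=\min\{t:\|P^t(\sigma,\cdot)-\pi\|\leq\delta\},\qquad \tmix(\delta):=\max_\sigma t_\sigma(\delta).\]
The distance $\|P^t(\sigma,\cdot)-\pi\|$ is non-increasing in $t$. A sequence of automata {\it has a cutoff} if $\tmix(\delta)/\tmix(1-\delta)\to1$ for every $\delta\in(0,1/4]$. The difference $\tmix(\delta)-\tmix(1-\delta)$ is the {\it window}. Cutoff from a given sequence of initial configurations is defined in the same way with $t_\sigma$.

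\subsection{Earlier work and contributions}

\subsubsection{Glauber dynamics. Known results}

Peres conjectured that Glauber dynamics on transitive graphs has a cutoff whenever it mixes in logarithmic time (see \cite{LS1}). Lubetzky \& Sly proved cutoff for the Ising model on tori under strong spatial mixing \cite{LS1}. They then treated monotone systems satisfying a logarithmic Sobolev inequality, and non-monotone systems at sufficiently high temperature \cite{LS2}. Their method reduces the problem to independent boxes of polylogarithmic size, by means of a coupling of all initial states. Information percolation \cite{LS3} gives a bounded window, and Sly \& Yang \cite{SY} recently extended it to the Potts model at sufficiently high temperature.

A second approach is due to Salez \cite{S1,S2}, who derived cutoff from a bound on the variance of the log-likelihood ratio (the varentropy) and from a differential inequality for the entropy. Pedrotti \& Salez \cite{PS1} combined this with entropy contraction. These three papers assume non-negative curvature; see \cite{PS2} for a more recent criterion.

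\subsubsection{Parallel updates. Known results}

Much less is known when all the cells move at each step. Cutoff has been proved for the Swendsen--Wang dynamics on tori at high temperature by Nam \& Sly \cite{NS}, and for the systematic scan of the mean-field Potts model by Blanca \& Rafid \cite{BR}.

The closest result for PCA is that of Marcovici \& Taati \cite{MT}. A positive rate PCA on $\Z^d$ with an invariant Bernoulli measure is exponentially ergodic, and a finite region mixes in a time logarithmic in its diameter. Their proof writes the PCA as another one followed by noise, and shows that the noise contracts relative entropy. This bounds the mixing time, and leads to the question of whether mixing is abrupt.

PCA on the line with a Markov invariant distribution have been studied since Belyaev, Gromak \& Malyshev \cite{BGM}. Casse \& Marckert \cite{CM} gave algebraic criteria for this property on any finite alphabet. They also showed that it need not pass from $\Z$ to $\Z/n\Z$. We use their matrix formulas in Section~\ref{sec:vs} to control this defect.

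\subsubsection{Content}

The results are stated in Section~\ref{sec:res}. Section~\ref{sec:vs} compares the line with the circle, and deduces the one-dimensional theorem from the general ones. These are proved in Section~\ref{sec:proofs}, in three steps.
\begin{itemize}\itemsep0em
\item One step of any automaton factors through the erasure of a small random fraction of the cells (Lemma~\ref{lem:factor}). The erasure comes {\it first}, so that it acts on a law we know to be local.
\item If a local law is not at distance almost $1$ from equilibrium, then after the erasure its relative entropy is bounded by a power of $v(r)$, whatever the size of the graph (Proposition~\ref{pro:key}). Here we run Salez's differential inequality in the erasure probability instead of time, and locality replaces curvature.
\item Entropy contracts at each step, so that the logarithm of this bound controls the window.
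\end{itemize}
Comparing noise with erasure is a familiar device in information theory, see e.g.\ Samorodnitsky \cite{Sam}. To locate the cutoff we follow the plan of \cite{LS1}, with an entropy inequality in place of the coupling.

We do not prove cutoff for every PCA that mixes in logarithmic time, since a hypothesis on the invariant distribution remains. Nor do we claim that our bound on the window is optimal.

\section{Entropic criteria for cutoff}
\label{sec:res}

\subsection{Classical facts and notation}

The relative entropy is $D(\mu|\mu')=\sum\mu\log(\mu/\mu')$. It cannot increase when the same Markov kernel is applied to both laws (data processing), and $2\|\mu-\mu'\|^2\leq D(\mu|\mu')$ (Pinsker).

Fix a law $\nu$ with full support on $E^V$, and write $H(\mu):=D(\mu|\nu)$. For $S\subset V$ and $g\geq0$, let $g_S$ be the conditional expectation of $g$ under $\nu$ given the cells {\it outside} $S$, and set
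\[\Ent_S(g):=\nu[g\log g]-\nu[g_S\log g_S],\qquad \Ent_x:=\Ent_{\{x\}}.\]
By Jensen's inequality, $\Ent_S(g)$ is non-negative and non-decreasing in $S$. Moreover
\begin{equation}\label{eq:var}
\Ent_S(g)=\inf_u\ \nu[\,g\log(g/u)-g+u\,],
\end{equation}
where $u$ ranges over the positive functions of the cells outside $S$. The integrand in \eqref{eq:var} is non-negative.

We recall three known results.

\begin{pro}[Efron--Stein, {\cite[Chapter 3]{BLM}}]\label{pro:ES}
Let $Z$ be a square integrable function of finitely many independent variables. Let $Z^{(i)}$ be its value when the $i$th variable is replaced by an independent copy. Then $\Var(Z)\leq\frac12\sum_i\E(Z-Z^{(i)})^2$.
\end{pro}

\begin{pro}[\cite{SZ}, see also \cite{CP}]\label{pro:SZ}
Take a translation invariant, finite range, real valued interaction on $E^\Z$. There is a constant $C_0$ with the following property. If $\nu$ is its Gibbs distribution in a finite set $S\subset\Z$, with any boundary condition, then $\Ent_S(g)\leq C_0\sum_{x\in S}\Ent_x(g)$ for all $g\geq0$.
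\end{pro}

This is the one-dimensional case of the uniform logarithmic Sobolev inequality under the Dobrushin--Shlosman mixing condition, which always holds on $\Z$. One passes to the form above with the bound $\Var(\sqrt g)\leq\Ent(g)$, applied at each cell.

\begin{pro}[de Bruijn--Erd\H{o}s \cite{BE}]\label{pro:BE}
If $u_j\geq0$ and $u_{i+j}\leq u_i+u_j+K\log(i+j)$ for all $i,j\geq1$, then $u_j/j$ has a finite limit.
\end{pro}

We shall also use the triangular divergence $\Tri(p,q):=\sum(p-q)^2/(p+q)\in[0,2]$. It obeys data processing, and lies between $\sum(\sqrt p-\sqrt q)^2$ and twice this sum. The usual Hellinger bounds for product laws therefore give
\begin{equation}\label{eq:prod}
1-\prod_i\Big(1-\frac{\Tri(p_i,q_i)}4\Big)\ \leq\ \Big\|\bigotimes_ip_i-\bigotimes_iq_i\Big\|\ \leq\ \Big(\sum_i\Tri(p_i,q_i)\Big)^{1/2}.
\end{equation}

\subsection{The window on a finite graph}

We compare an automaton $P$ with a law $\nu$ subject to three conditions, in which $C_0\geq1$ and $\eta\geq0$.

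\begin{cond}\label{c:fe}
$\nu(\sigma_x\,|\,\sigma_y,\ y\neq x)\geq\eps$ for all $\sigma$ and $x$.
\end{cond}
\begin{cond}\label{c:at}
$\Ent_S(g)\leq C_0\sum_{x\in S}\Ent_x(g)$ for all $S\subset V$ and $g\geq0$.
\end{cond}
\begin{cond}\label{c:inv}
$(\nu P)(\sigma)\leq e^\eta\,\nu(\sigma)$ for all $\sigma$.
\end{cond}

\begin{rem}\rm
For $\nu=\pi$, \C\ref{c:inv} holds with $\eta=0$, and \C\ref{c:fe} follows from (F1) once $\eps$ is replaced by $\eps^{\Delta+1}$. So \C\ref{c:at} is the only real assumption. It holds with $C_0=1$ for product measures. It is also the standard consequence of strong spatial mixing in all volumes \cite{SZ,CP}, and of spectral independence under all pinnings \cite{CLV}. We do not require $\nu$ to be a Markov field.
\end{rem}

\begin{theo}\label{theo:entropy}
Assume \C\ref{c:fe}, \ref{c:at} and \ref{c:inv}. There are constants $c\in(0,1)$ and $C$, depending only on $(\eps,\Delta,C_0)$, such that:
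\begin{enumerate}[(i)]\itemsep0em
\item $H(\mu P)\leq(1-c)H(\mu)+\eta$ for every law $\mu$;
\item if $\mu$ is $r$-local with full support, and $\|\mu-\nu\|\leq1-\delta$ for some $\delta\in(0,1)$, then
\[H(\mu P)\leq \frac{C\,v(r)^2}{\delta}+\eta.\]
\end{enumerate}
\end{theo}

\begin{theo}\label{theo:window}
Assume \C\ref{c:fe}, \ref{c:at} and \ref{c:inv}. Let $\delta\in(0,1/4]$, and suppose that $\eta\leq c\delta^2/4$. There is a constant $C'$, depending only on $(\eps,\Delta,C_0)$, such that $\tmix(\delta)\leq C'\log(|V|/\delta)$ and, for every initial configuration $\sigma$,
\begin{equation}\label{eq:window}
t_\sigma(\delta)\leq s+C'\log\big(v(Rs)/\delta\big),\qquad\text{where } s=\max\{1,t_\sigma(1-\delta)\}.
\end{equation}
The same inequality holds with $\tmix$ in place of $t_\sigma$.
\end{theo}

\begin{cor}\label{cor:subexp}
Take a sequence of automata satisfying \C\ref{c:fe}, \ref{c:at} and \ref{c:inv} with fixed $\eps$, $R$, $C_0$, and with $\eta\to0$. Suppose that their graphs satisfy $v(r)\leq\vartheta(r)$ for a fixed function $\vartheta$ with $\log\vartheta(r)=o(r)$. If $\tmix(1/4)\to\infty$, there is a cutoff. Likewise, there is a cutoff from any sequence of initial configurations for which $t_\sigma(1/4)\to\infty$.
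\end{cor}

\begin{proof}
Far enough in the sequence, \eqref{eq:window} gives $s\leq t_\sigma(1/4)\leq t_\sigma(\delta)\leq s+C'\log(\vartheta(Rs)/\delta)$. Hence $s\to\infty$ and $t_\sigma(\delta)/s\to1$. The same argument applies to $\tmix$.
\end{proof}

For example, take a nearest neighbour Gibbs measure with positive weights on a torus of even side. The heat bath scan which updates the even cells and then the odd ones is an automaton with $m=2$. Under \C\ref{c:at}, it has a cutoff as soon as its mixing time diverges.

\subsection{The location on the torus}

Now fix a translation invariant, positive rate PCA on $\Z^d$, with range $R$ for the supremum distance. The same rule defines a PCA $P_n$ on $(\Z/n\Z)^d$, whose mixing times we denote by $\tmix^n(\delta)$.

Let $p^{t,\ell}_\sigma$ be the law at time $t$ of the box $\{1,\dots,\ell\}^d$, for the PCA on $\Z^d$ started from $\sigma$. The memory left in this box is measured by
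\[a(t,\ell):=\max_{\sigma,\sigma'}\ \Tri\big(p^{t,\ell}_\sigma,p^{t,\ell}_{\sigma'}\big),\]
which is non-decreasing in $\ell$. The PCA {\it forgets in finite time} if there is a $t$ such that $a(t,\ell)=0$ for all $\ell$. This means that its law at time $t$ does not depend on the initial configuration.

\begin{theo}\label{theo:torus}
Suppose that for all large $n$ there is a law $\nu_n$ on the torus such that $(P_n,\nu_n)$ satisfies \C\ref{c:fe}, \ref{c:at} and \ref{c:inv}, with $\eps$ and $C_0$ independent of $n$, and with $\eta=\eta_n\to0$. Let $\delta\in(0,1/4]$.
\begin{enumerate}[(i)]\itemsep0em
\item The window is $O\big(\log(1+\tmix^n(1/4))\big)$, hence $O(\log\log n)$.
\item Either the PCA forgets in finite time, or $\tmix^n(1/4)\to\infty$ and $(P_n)$ has a cutoff.
\item The limit $\gamma:=\lim_{t\to\infty}-\frac1t\log a(t,t^3)$ exists in $(0,\infty]$, and
\[\tmix^n(\delta)=\Big(\frac d\gamma+o(1)\Big)\log n.\]
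\end{enumerate}
\end{theo}

When $\gamma=\infty$, statement $(iii)$ says that the mixing time is $o(\log n)$. The alternative in $(ii)$ still holds in that case.

\subsection{Markov invariant distribution on the line: complete solution}

\begin{theo}\label{theo:line}
Consider a translation invariant, positive rate PCA on $\Z$, with any finite alphabet and any finite range. Suppose that it leaves invariant the law of a stationary Markov chain of some finite order. Then conclusions $(i)$, $(ii)$ and $(iii)$ of Theorem~\ref{theo:torus} hold for its versions on $\Z/n\Z$.
\end{theo}

The proof is in Section~\ref{sec:vs}. The theorem applies to the positive rate PCA described in \cite{BGM} and in \cite[Theorem 2.6]{CM}. Here is another family.

\begin{cor}\label{cor:noisy}
Let $\Phi$ be a surjective cellular automaton on $\Z$, or an invertible cellular automaton on $\Z^d$. After each application of $\Phi$, replace every letter, independently with probability $p\in(0,1)$, by a uniform one. The resulting PCA has a cutoff on $(\Z/n\Z)^d$.
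\end{cor}

\begin{proof}
A surjective $\Phi$ preserves the uniform Bernoulli measure on $E^\Z$ \cite{Hed}, so that Theorem~\ref{theo:line} applies. An invertible $\Phi$ permutes the configurations of each torus, so that Theorem~\ref{theo:torus} applies with $\nu_n$ uniform. Both the noise operator and composition with $\Phi$ are injective on local functions, and both fix the constants. Hence no power of the PCA sends a non-constant local function to a constant. So the PCA does not forget in finite time.
\end{proof}

This covers the noisy rule 30 of the foreword, at every noise level.

\section{Markov invariant distribution on $\Z$ vs $\Z/n\Z$}
\label{sec:vs}

We keep the hypotheses of Theorem~\ref{theo:line}, and call $\nu$ the invariant Markov law. After increasing the range or the order, we may assume that the order is $k=2R$. For a word $w\in E^k$ and a letter $a$, let $M(w,a)$ be the probability that $a$ follows $w$. Since the rates are positive, every word has positive probability under $\nu$, and therefore $\min M>0$. On $\Z/n\Z$, with $n>k$, define
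\[\nu_n(\sigma):=\frac1{Z_n}\prod_{x\in\Z/n\Z}M(\sigma_x\cdots\sigma_{x+k-1},\sigma_{x+k}).\]
This law need not be invariant under $P_n$, but it misses by very little.

\begin{lem}\label{lem:cycle}
There is $b\in(0,1)$ such that $\nu_nP_n\leq\big(1+|E|^k(1-b)^{\lfloor n/k\rfloor}\big)\,\nu_n$ for all $n>k$.
\end{lem}

\begin{proof}
The first half of the proof extends to any range the trace formula and the eigenvalue identity of \cite[Lemma 2.12 and Proposition 2.14]{CM}.

Write $T(e\,|\,wa)$ for the probability that a cell takes the colour $e$ when its neighbourhood reads $wa$. For $e\in E$, define a matrix $Y_e$ indexed by $E^k$ by
\[Y_e(w,w_2\cdots w_ka):=M(w,a)\,T(e\,|\,wa),\]
the other entries being zero. Fix $\tau=\tau_1\cdots\tau_n$, and let $Y:=Y_{\tau_1}\cdots Y_{\tau_n}$. This matrix has positive entries. Expanding the trace gives
\[(\nu_nP_n)(\tau)=\Trace(Y)/Z_n.\]
On the line, let $\tau^j$ be the word $\tau$ repeated $j$ times. The invariance of $\nu$ gives $\nu(\tau^j)=\sum_{w,w'}\nu(w)Y^j(w,w')$. Taking $j$th roots, we find that the Perron eigenvalue of $Y$ is $\lambda=Z_n\nu_n(\tau)$. It remains to bound $\Trace(Y)/\lambda$.

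Group the factors as $Y=B_1\cdots B_N$, where $N=\lfloor n/k\rfloor$ and each $B_i$ is a product of between $k$ and $2k-1$ matrices $Y_e$. The entries of $B_i$ lie in $[b,1]$, with $b=(\eps\min M)^{2k}$. Let $r_N$ be a positive right Perron vector of $Y$, and put $r_{i-1}=B_ir_i$, so that $r_0=\lambda r_N$. The matrices
\[S_i(w,w'):=B_i(w,w')\,r_i(w')/r_{i-1}(w)\]
are stochastic, and their product $S=S_1\cdots S_N$ has trace $\Trace(Y)/\lambda$. Every row of $S_i$ dominates $b$ times the probability vector proportional to $r_i$. By Doeblin's argument, any two rows of $S$ are at distance at most $(1-b)^N$. Comparing each diagonal entry with the corresponding entry of a fixed row, we get $\Trace(S)\leq1+|E|^k(1-b)^N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:line}]
We check the hypotheses of Theorem~\ref{theo:torus}. Lemma~\ref{lem:cycle} gives \C\ref{c:inv} with $\eta_n\to0$. Each cell appears in $k+1$ factors of $\nu_n$, so \C\ref{c:fe} holds once $\eps$ is decreased to at most $(\min M)^{k+1}/|E|$.

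Let $\nu_n'$ be the Gibbs distribution of the interaction $-\log M$ in $\{1,\dots,n\}$, with boundary condition $0$. Its conditional laws are again finite volume Gibbs distributions. By Proposition~\ref{pro:SZ}, it satisfies \C\ref{c:at} with a constant independent of $n$. The products defining $\nu_n$ and $\nu'_n$ differ in a bounded number of factors, so $K^{-1}\leq\nu_n/\nu'_n\leq K$ for a fixed $K$. By \eqref{eq:var}, each $\Ent_S(g)$ changes by a factor at most $K$ when $\nu'_n$ is replaced by $\nu_n$. Thus \C\ref{c:at} holds for $\nu_n$ with constant $K^2C_0$.
\end{proof}

\section{Proofs of Theorems \ref{theo:entropy}, \ref{theo:window} and \ref{theo:torus}}
\label{sec:proofs}

We begin with the factorisation. Put
\[K_0:=(3/\eps)^\Delta,\qquad \theta_0:=\frac1{2K_0+1}.\]
Let $N$ be the Markov kernel which sets each cell to $0$, independently with probability $\theta_0$.

\begin{lem}\label{lem:factor}
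For every automaton $P$ there is a stochastic matrix $Q$ such that $P=NQ$.
\end{lem}

\begin{proof}
For a function $G$ on $E^V$, let $\Pi_xG(\sigma)$ be the value of $G$ at $\sigma$ with the cell $x$ set to $0$. The $\Pi_x$ are commuting projections, and $N=\prod_xN_x$ with $N_x=(1-\theta_0)\Id+\theta_0\Pi_x$. We have
\[N_x^{-1}=\Id+z(\Id-\Pi_x),\qquad z:=\frac{\theta_0}{1-\theta_0}=\frac1{2K_0}.\]
The rows of $Q:=N^{-1}P$ sum to $1$, so only positivity has to be proved. We use an induction of the kind that proves the Lov\'asz local lemma (see \cite{SS}).

Fix $\tau$, let $F:=P(\cdot,\tau)$, and for $A\subset V$ put $G_A:=\big(\prod_{x\in A}N_x^{-1}\big)F$. We claim that
\begin{equation}\label{eq:claim}
G_A>0,\quad\text{and}\quad G_A(\sigma')\leq K_0\,G_A(\sigma)\ \text{ whenever $\sigma,\sigma'$ differ in at most one cell.}
\end{equation}
For $A=\emptyset$ this follows from (F1). Assume it for all proper subsets of $A$. For $A'\subset A$ and $x\in A\setminus A'$, we then have
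\begin{equation}\label{eq:step}
\frac{G_{A'\cup\{x\}}}{G_{A'}}=1+z\Big(1-\frac{\Pi_xG_{A'}}{G_{A'}}\Big)\in\Big[\frac12,\frac32\Big].
\end{equation}
In particular $G_A>0$.

Let now $\sigma$ and $\sigma'$ differ only at $y$, and take $A':=A\setminus B(y,2R)$. Write $F=F'F''$, where $F'$ is the product of the factors $F_x(\cdot,\tau)$ with $x\in B(y,R)$. The function $F'$ does not depend on the cells of $A'$, and $F''$ does not depend on the cell $y$. Hence $G_{A'}$ is $F'$ times a function which does not depend on the cell $y$, and $G_{A'}(\sigma')/G_{A'}(\sigma)\leq\eps^{-\Delta}$. Applying \eqref{eq:step} at most $\Delta$ times gives $2^{-\Delta}\leq G_A/G_{A'}\leq(3/2)^\Delta$. Therefore $G_A(\sigma')/G_A(\sigma)\leq(3/\eps)^\Delta$, which proves \eqref{eq:claim}. Finally $Q(\cdot,\tau)=G_V>0$.
\end{proof}

\subsection{Entropy after a random erasure}

Assume \C\ref{c:fe} and \ref{c:at}. Fix a law $\mu$, with density $f=\mu/\nu$. For $S\subset V$, let
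\[\psi(S):=\nu[f_S\log f_S].\]
This is the relative entropy of the marginal of $\mu$ on $V\setminus S$ with respect to that of $\nu$. It is non-increasing in $S$, with $\psi(\emptyset)=H(\mu)$ and $\psi(V)=0$.

Let $A$ be a random set which contains each cell independently with probability $\theta$. For a deterministic set $W\subset V$, put
\[h_W(\theta):=\E\,\psi(A\cup W),\qquad I_W(\theta):=-h_W'(\theta).\]
We omit the index when $W=\emptyset$. The function $h_W$ is a polynomial in $\theta$, and differentiation gives
\begin{equation}\label{eq:russo}
I_W(\theta)=\sum_{x\in V}\E\Big[\psi\big((A\setminus\{x\})\cup W\big)-\psi\big(A\cup\{x\}\cup W\big)\Big]\geq0.
\end{equation}
Write $d_x(S):=\psi(S)-\psi(S\cup\{x\})$. Since $d_x(S)=0$ for $x\in S$, we get from \eqref{eq:russo}
\begin{equation}\label{eq:dx}
\E\sum_{x\in V}d_x(A\cup W)=(1-\theta)I_W(\theta)\leq I_W(\theta).
\end{equation}

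\begin{lem}\label{lem:two}
For all $S,B\subset V$,
\begin{equation}\label{eq:block}
\psi(S)-\psi(S\cup B)\leq C_0\sum_{x\in B}d_x(S).
\end{equation}
If moreover $\mu$ has full support, then
\begin{equation}\label{eq:square}
\mu\big[(\log f_S-\log f_{S\cup B})^2\big]\leq(2+\kappa|B|)\,\big(\psi(S)-\psi(S\cup B)\big).
\end{equation}
\end{lem}

\begin{proof}
The left side of \eqref{eq:block} equals $\Ent_{S\cup B}(f_S)$, to which we apply \C\ref{c:at}. For $x\in S$ the term $\Ent_x(f_S)$ vanishes, because $f_S$ does not depend on the cell $x$. For the other cells, $\Ent_x(f_S)\leq\Ent_{S\cup\{x\}}(f_S)=d_x(S)$. This proves \eqref{eq:block}.

Let $\varrho:=f_S/f_{S\cup B}$. By \C\ref{c:fe}, every colouring of $B\setminus S$ has probability at least $\eps^{|B|}$ under $\nu$, given the cells outside $S\cup B$. Hence $\log\varrho\leq\kappa|B|$. We use the elementary bound
\[\varrho\log^2\varrho\leq\big(2+\max\{0,\log\varrho\}\big)\,(\varrho\log\varrho-\varrho+1).\]
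For $\varrho=e^{-u}\leq1$, it amounts to $e^u\geq1+u+u^2/2$. For $\varrho=e^u\geq1$, it amounts to $u-2+(2+u)e^{-u}\geq0$, and this function of $u$ vanishes at $0$ and is non-decreasing.

Multiply the bound by $f_{S\cup B}$ and integrate against $\nu$. The left side becomes $\nu[f_S\log^2\varrho]=\mu[\log^2\varrho]$. On the right side, $\nu[f_{S\cup B}(\varrho\log\varrho-\varrho+1)]=\psi(S)-\psi(S\cup B)$.
\end{proof}

\begin{pro}\label{pro:key}
Let $\mu$ be $r$-local with full support, and let $\delta\in(0,1)$. Suppose that the marginals of $\mu$ and $\nu$ on $V\setminus W$ are at distance at most $1-\delta$. Then for every $\theta\in(0,1)$,
\[h_W(\theta)\leq\frac{24(2+\kappa)\,C_0\,v(r)^2}{\delta\,\theta}.\]
\end{pro}

\begin{proof}
Write $v=v(r)$. Let $X$ have law $\mu$, be built from $(U_y)$ as in the definition of locality, and be independent of $A$. Put $S:=A\cup W$ and $Z:=\log f_S(X)$. Then $\E Z=h_W(\theta)$.

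$\bullet$ {\it Upper bound on the variance.} We apply Proposition~\ref{pro:ES} to the variables $U_y$ and ${\bf 1}_{x\in A}$.

Resampling $U_y$ produces a configuration $X'$ with law $\mu$, which agrees with $X$ outside $B:=B(y,r)$. Thus $f_{S\cup B}(X')=f_{S\cup B}(X)$. By Lemma~\ref{lem:two}, the contribution of $U_y$ is at most
\[2\,\E\big(\log f_S(X)-\log f_{S\cup B}(X)\big)^2\leq2(2+\kappa v)\,C_0\,\E\sum_{x\in B}d_x(S).\]
Each cell belongs to at most $v$ of the balls $B(y,r)$. By \eqref{eq:dx}, the sum over $y$ is at most $2(2+\kappa)C_0v^2I_W(\theta)$.

The contribution of ${\bf 1}_{x\in A}$ is
\[\theta(1-\theta)\,\E\big(\log f_{(A\setminus\{x\})\cup W}(X)-\log f_{A\cup\{x\}\cup W}(X)\big)^2.\]
By \eqref{eq:square} with $B=\{x\}$, and by \eqref{eq:russo}, these contributions add up to at most $\frac14(2+\kappa)I_W(\theta)$. Altogether,
\begin{equation}\label{eq:up}
\Var(Z)\leq3(2+\kappa)\,C_0\,v^2\,I_W(\theta).
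\end{equation}

$\bullet$ {\it Lower bound on the variance.} This is the argument of \cite{S1}. Consider the pair formed by $A$ and the colours outside $S$. Let $\tilde\mu$ and $\tilde\nu$ be its laws when the colours come from $\mu$ and from $\nu$ respectively. Their likelihood ratio is $e^Z$, and $\|\tilde\mu-\tilde\nu\|\leq1-\delta$. When $h_W=h_W(\theta)$ is positive, Chebyshev's inequality gives
\[\delta\leq\tilde\mu(Z<h_W/2)+\tilde\nu(Z\geq h_W/2)\leq\frac{4\Var(Z)}{h_W^2}+e^{-h_W/2}.\]
Consequently
\begin{equation}\label{eq:low}
\Var(Z)\geq\delta\,h_W(\theta)^2/8\qquad\text{whenever }h_W(\theta)\geq2\log(2/\delta).
\end{equation}

$\bullet$ {\it Conclusion.} If $h_W(\theta)<2\log(2/\delta)$, we are done, because $2\log(2/\delta)\leq2/\delta$. Otherwise \eqref{eq:low} applies on the whole of $[0,\theta]$, since $h_W$ is non-increasing. Together with \eqref{eq:up}, it gives on this interval
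\[\Big(\frac1{h_W}\Big)'=\frac{I_W}{h_W^2}\geq\frac{\delta}{24(2+\kappa)C_0v^2}.\]
Integrating from $0$ to $\theta$ proves the proposition.
\end{proof}

\subsection{Proofs of Theorems \ref{theo:entropy} and \ref{theo:window}}

\begin{proof}[Proof of Theorem~\ref{theo:entropy}]
A sample of $\mu N$ is obtained from the pair formed by $A$ and the colours outside $A$, with $\theta=\theta_0$, by filling $A$ with zeros. The same is true of $\nu N$. Using \C\ref{c:inv}, then Lemma~\ref{lem:factor} and data processing twice, we obtain
\begin{equation}\label{eq:onestep}
H(\mu P)\leq D(\mu P|\nu P)+\eta\leq D(\mu N|\nu N)+\eta\leq h(\theta_0)+\eta.
\end{equation}
By \eqref{eq:block} with $B=V$, and by \eqref{eq:dx}, we have $h\leq-C_0h'$. So $h(\theta_0)\leq e^{-\theta_0/C_0}H(\mu)$, and $(i)$ holds with $c=1-e^{-\theta_0/C_0}$. Statement $(ii)$ follows from \eqref{eq:onestep} and Proposition~\ref{pro:key} with $W=\emptyset$.
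\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:window}]
Iterating Theorem~\ref{theo:entropy}$(i)$ gives $H(\mu P^j)\leq(1-c)^jH(\mu)+\delta^2/4$. For $\mu=\pi$ this yields $H(\pi)\leq\delta^2/4$, and so $\|\pi-\nu\|\leq\delta/2$. By Pinsker's inequality, for every $\mu$,
\begin{equation}\label{eq:finish}
\|\mu P^j-\pi\|\leq\delta\qquad\text{as soon as}\qquad(1-c)^jH(\mu)\leq\delta^2/4.
\end{equation}
By \C\ref{c:fe} we have $\nu\geq\eps^{|V|}$, hence $H(\mu)\leq\kappa|V|$ for all $\mu$. This gives the bound on $\tmix(\delta)$.

The law $\mu=P^s(\sigma,\cdot)$ is $Rs$-local by (F2), and $\|\mu-\nu\|\leq1-\delta/2$. By Theorem~\ref{theo:entropy}$(ii)$,
\[H(\mu P)\leq 2Cv(Rs)^2/\delta+1.\]
Applying \eqref{eq:finish} to $\mu P$ proves \eqref{eq:window}. The right side of \eqref{eq:window} is non-decreasing in $s$, so we may take the maximum over $\sigma$.
\end{proof}

\subsection{Proof of Theorem \ref{theo:torus}}

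We give the torus the supremum distance, so that $v(r)\leq(2r+1)^d$. Statement $(i)$ is then a special case of Theorem~\ref{theo:window}. Write
\[T(n):=\tmix^n(1/4).\]
By the same theorem, $1\leq T(n)\leq K\log n$ for $n\geq2$. From now on $K$ denotes a constant independent of $n$, $t$ and $\ell$, whose value may change. Three lemmas relate $T(n)$ to $a(t,\ell)$.

\begin{lem}\label{lem:L}
If $t\geq T(n)$, then $a(t,\ell)\leq K\big((\ell+2Rt)/n\big)^d$ for all $\ell\geq1$.
\end{lem}

\begin{proof}
Since $a\leq2$, we may assume that $n\geq\ell+2Rt$. The torus then contains $J=\lfloor n/(\ell+2Rt)\rfloor^d$ disjoint boxes of side $\ell+2Rt$. Take two patterns which achieve $a(t,\ell)$. Build one initial configuration by placing the first pattern in each of these boxes, and another by placing the second. At time $t$, the central boxes of side $\ell$ are independent under each of the two laws. These laws are at distance at most $1/2$, so \eqref{eq:prod} gives $(1-a(t,\ell)/4)^J\geq1/2$. Hence $a(t,\ell)\leq3/J$.
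\end{proof}

If $T(n)\leq t$ for some fixed $t$ and infinitely many $n$, this lemma shows that $a(t,\ell)=0$ for all $\ell$. Together with Corollary~\ref{cor:subexp}, this proves $(ii)$.

\begin{lem}\label{lem:U}
There is $K_1$ such that the following holds for all large $n$. If $t\geq1$, $K_1t\log n\leq\ell\leq n$ and $a(t,\ell)\leq n^{-d}$, then $T(n)\leq t+K\log(t+1)$.
\end{lem}

\begin{proof}
Identify the torus with $\{0,\dots,n-1\}^d$. Let $W_0$ be the set of cells having a coordinate whose remainder modulo $\ell$ is less than $2Rt$. For $z$ in the torus, put $W_z:=W_0+z$. The density of $W_z$ is at most $p:=4dRt/\ell$. Its complement is a union of at most $\lceil n/\ell\rceil^d$ boxes, with sides at most $\ell$. The $Rt$-neighbourhoods of these boxes are disjoint, and none of them overlaps itself.

Fix $\sigma$, and let $\mu=P_n^t(\sigma,\cdot)$. From any deterministic start, the boxes are independent at time $t$, and have the same laws as on $\Z^d$. By \eqref{eq:prod}, the marginals outside $W_z$ of $\mu$ and of $P_n^t(\sigma',\cdot)$ are at distance at most
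\[\big(\lceil n/\ell\rceil^d\,a(t,\ell)\big)^{1/2}\leq(2/\ell)^{d/2}\leq1/4\]
for large $n$. We average over $\sigma'$ with respect to $\pi$. For large $n$ we also have $\|\pi-\nu_n\|\leq1/4$, as in the proof of Theorem~\ref{theo:window}. So the marginals of $\mu$ and $\nu_n$ outside $W_z$ are at distance at most $1/2$. By Proposition~\ref{pro:key},
\[h_{W_z}(\theta)\leq L:=K(t+1)^{2d}\qquad\text{for all $z$ and all }\theta\in[\theta_0/2,\theta_0].\]

Now apply \eqref{eq:block} with $S=A$ and $B=W_z$, and average over $A$ and over a uniform $z$. Each cell lies in $W_z$ with probability at most $p$. By \eqref{eq:dx},
\[h(\theta)-L\leq-C_0\,p\,h'(\theta)\qquad\text{for }\theta\in[\theta_0/2,\theta_0].\]
Since $h\leq\kappa n^d$ and $p\leq4dR/(K_1\log n)$, we get, for $K_1$ large enough,
\[h(\theta_0)\leq L+\kappa\,n^d\,e^{-\theta_0/(2C_0p)}\leq L+\kappa.\]
By \eqref{eq:onestep}, $H(\mu P_n)\leq L+\kappa+1$. We conclude with \eqref{eq:finish} for $\delta=1/4$.
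\end{proof}

\begin{lem}\label{lem:S}
For all $s$, $t$ and $\ell$, we have $a(t+s,\ell)\leq a(t,\ell+2Rs)\,a(s,\ell)$.
\end{lem}

\begin{proof}
We prove a general fact, close to a bound of Ordentlich \& Polyanskiy \cite{OP}. Let $G$ be a Markov kernel between finite sets, whose rows satisfy $\Tri(G(x,\cdot),G(x',\cdot))\leq\alpha$. Then, for all laws $p$ and $q$,
\[\Tri(pG,qG)\leq\alpha\,\Tri(p,q).\]
The lemma follows on taking for $G$ the kernel which sends a box of side $\ell+2Rs$ to its central box $s$ steps later.

Let $X$ and $X'$ be independent with law $(p+q)/2$, and let $Y$ have law $G(X,\cdot)$ given $X$. Put $u=(p-q)/(p+q)$, and define $g$ by $g(Y)=\E[u(X)\,|\,Y]$. Then $u(X)$ is centred, and
\[\Tri(p,q)=2\,\E u(X)^2,\qquad\Tri(pG,qG)=2\,\E g(Y)^2.\]
By the Cauchy--Schwarz inequality, $(Gg(x)-Gg(x'))^2\leq\alpha\big(G(g^2)(x)+G(g^2)(x')\big)$. Therefore
\[\Var(Gg(X))=\tfrac12\,\E\big(Gg(X)-Gg(X')\big)^2\leq\alpha\,\E g(Y)^2.\]
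It follows that
\[\E g(Y)^2=\E[u(X)\,Gg(X)]\leq\big(\alpha\,\E u(X)^2\,\E g(Y)^2\big)^{1/2},\]
which is the desired bound.
\end{proof}

It remains to prove $(iii)$. We first show that, for large $n$,
\begin{equation}\label{eq:sub}
T(n)\leq T(n_1)+T(n_2)+K\log\log n\qquad\text{whenever }2\leq n_1,n_2\leq2n\text{ and }n\leq2n_1n_2.
\end{equation}
Take $\ell=\lceil\log^3n\rceil$, $n_3=\lceil\log^{10}n\rceil$ and $t=T(n_1)+T(n_2)+T(n_3)$. Then $t\leq K\log n$. By Lemmas~\ref{lem:S} and \ref{lem:L}, for large $n$,
\[a(t,\ell)\leq\prod_{i=1}^3a\big(T(n_i),\ell+2Rt\big)\leq K\Big(\frac{\log^9n}{n_1n_2n_3}\Big)^d\leq n^{-d}.\]
Lemma~\ref{lem:U} applies, and $T(n_3)\leq K\log\log n$. This gives \eqref{eq:sub}.

By \eqref{eq:sub} and Proposition~\ref{pro:BE}, the sequence $T(2^j)/j$ converges. Let $j=\lfloor\log_2n\rfloor$. Using \eqref{eq:sub} in both directions, with $n_2=2$, we get $|T(n)-T(2^j)|\leq K\log\log n$. Hence $T(n)/\log n$ converges to some $\beta\in[0,\infty)$.

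To identify $\beta$, let $\beta'>\beta$ and $n=\lfloor e^{t/\beta'}\rfloor$. For large $t$ we have $T(n)\leq t$, and Lemma~\ref{lem:L} gives
\[\liminf_{t\to\infty}-\tfrac1t\log a(t,t^3)\geq d/\beta'.\]
Conversely, suppose that $a(t,t^3)\leq e^{-\gamma't}$ for infinitely many $t$, with $0<\gamma'<\infty$. For these $t$, take $n=\lfloor e^{\gamma't/d}\rfloor$ and $\ell=t^3$. Lemma~\ref{lem:U} gives $T(n)\leq t+K\log(t+1)$ when $t$ is large, and so $\beta\leq d/\gamma'$.

These two bounds show that $\gamma$ exists and equals $d/\beta$, where $d/0=\infty$. By $(i)$, $\tmix^n(\delta)=T(n)+O(\log\log n)$, which ends the proof of Theorem~\ref{theo:torus}.\hfill$\Box$

\end{document}
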